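\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\d{\mathrm d}
\def\ii{\mathrm i}
\def\one{\mathbf 1}
\def\cK{\mathcal K}
\def\cE{\mathcal E}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\fa{\mathsf a}
\def\fb{\mathsf b}
\def\fc{\mathsf c}
\def\fm{\mathfrak m}
\def\sD{\mathsf D}
\def\sG{\mathsf G}
\def\sK{\mathsf K}
\def\sS{\mathsf S}
\def\la{\langle}
\def\ra{\rangle}
\def\lap{\lessapprox}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
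\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Universality of the maximum gap in non-Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the largest gaps between bulk eigenvalues of a matrix with independent, identically distributed entries have Poisson statistics and Gumbel fluctuations, with a universal centering and scale. The entries may be discrete, and they may be real if a neighborhood of the real axis is excluded.
\end{abstract}
\maketitle

\section{Introduction}

A local limit theorem for an $n\times n$ random matrix describes the eigenvalues near a typical point of the spectrum. The largest gap is found at a highly atypical point, where an event of probability about $1/n$ has occurred. Whether this gap depends on the distribution of the entries is therefore not decided by the universality of local statistics.

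For Hermitian matrices the question has been answered. Ben Arous and Bourgade \cite{BB} found the size of the largest bulk gap of the Gaussian Unitary Ensemble, and Feng and Wei \cite{FW} found its Gumbel fluctuations. Universality for Wigner matrices was proved in \cite{Bou,LLM}.

For non-Hermitian matrices, the known results concern Gaussian entries. Scale the spectrum to fill the disk of radius $\sqrt n$, and let the gap at an eigenvalue be the distance to its nearest neighbor. Following work of Otto \cite{Otto} on the infinite Ginibre process, Lopatto and Otto \cite{LO} proved a Poisson approximation for the most isolated bulk eigenvalues of a complex Ginibre matrix. They deduced that the largest bulk gap is $(1+o(1))(4\log n)^{1/4}$. Moreillon \cite{Mor} recently combined their theorem with hole asymptotics based on \cite{ChaHole} and obtained the Gumbel law for this ensemble, with an explicit centering. Both papers rely on the determinantal structure of the eigenvalues.

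Here we remove the Gaussian assumption. We prove that the positions and sizes of the largest bulk gaps converge jointly to a Poisson process for every standardized entry distribution with finite moments. We assume no density, and no matching of third or fourth moments. Real matrices, such as those with $\pm1$ entries, obey the same law away from the real axis. As far as we know, even the first-order size of the largest gap was open in this generality.

\subsection{Proof ideas}
Convergence of correlation functions is too weak for this problem. The inclusion--exclusion series for the relevant hole probability has terms of size at least one, while its sum is about $1/n$. We prove instead that local events for two ensembles have the same probability up to a \emph{factor} $1+n^{-c}$ (Theorem~\ref{t:comp}). The gap statistics then follow from the method of moments.

Suppose first that the matrix $M$ has a small complex Gaussian component, and fix a point $z$ in the bulk. We resample the part of $M-z$ carried by its $k$ smallest singular values, where $k$ is a small power of $n$. The density of $M$ is almost constant under this operation. Up to a factor close to one, the corresponding left and right singular vectors may therefore be rotated by independent Haar unitaries, and the singular values may be drawn from an explicit log-gas. This log-gas is monotone and homogeneous in its boundary data, so it can be coupled to a universal one. The eigenvalues near $z$ are then approximated by those of a small Gaussian matrix pencil, which is independent of $M$ and has a universal law. Distant eigenvalues hardly move, and this yields independence between distant regions.

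To remove the Gaussian component, we use the fact that the number of eigenvalues in a set cannot change while the resolvent stays bounded on its boundary. Multiplied by a smooth cutoff on this resolvent, the count is a smooth function of the entries, and moment comparison applies to it. This avoids Girko's formula and requires no prior estimate on the least singular value.

\subsection{Related works}
Bulk universality of correlation functions was proved by Tao and Vu \cite{TV} under a four moment condition. The condition was removed in \cite{MO,Osm,DY} by partial Schur decomposition, which we do not use. Universality of the spectral radius is proved in \cite{CEXedge}. Smallest gaps in the plane are studied in \cite{SJ,LM,ChaSmall}, and largest gaps of unitary-invariant ensembles in \cite{ChaLarge}.

Our main external inputs are the local law for the Hermitization \cite{AEK,CEX} and the two-resolvent bound of Cipolloni, Erd\H os and Xu \cite{CEX}. Several techniques are also borrowed. We estimate resolvents along characteristics, as in \cite{HL,Bou,CES}. The first bound of Lemma~\ref{l:overlap} is a variant of the singular vector estimates of \cite{CEHS}. Adding a small complex Gaussian component to a real matrix is a device of Cipolloni and Landon \cite{CL}. Conditioning on the particles outside a window goes back to \cite{ERSY,BEY}. Our moment comparison uses the interpolation of \cite{KY} and a smoothed maximum in the spirit of \cite{LLM}. Lemma~\ref{l:ginres} adapts a computation of Bourgade and Dubach \cite{BD}, and we exclude adjacent large gaps by the negative association argument of \cite{LO}.

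\section{Model and main results}

We write $B_r(z)$ for the closed disk with center $z$ and radius $r$, and $|B|$ for the area of $B\subset\C$.

An \emph{i.i.d.\ matrix} is an $n\times n$ matrix $X$ whose entries are independent copies of $n^{-1/2}\chi$, where
\[
\E\chi=0,\qquad \E|\chi|^2=1,\qquad \E|\chi|^p\le C_p\quad\text{for all }p\in\mathbb N,
\]
and either $\E\chi^2=0$ (the \emph{complex case}) or $\chi$ is real (the \emph{real case}). The law of $\chi$ may depend on $n$, but the constants $C_p$ may not. The \emph{bulk} is $\mathbb D=\{|z|<1\}$ in the complex case and $\mathbb D=\{|z|<1,\ \Im z>0\}$ in the real case, where the spectrum is symmetric under conjugation.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\sqrt nX$, with multiplicity, and set
\[
\xi[X]=\sum_{i}\delta_{\lambda_i},\qquad d_i=\min_{j\ne i}|\lambda_i-\lambda_j|.
\]
Let $\gamma_j\sim\operatorname{Gamma}(j,1)$. For $n\ge4$, define $r_n$ by
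\begin{equation}\label{e:rn}
q(r_n)=\frac\pi n,\qquad\text{where}\quad q(r)=\prod_{j\ge2}\P(\gamma_j>r^2).
\end{equation}
Then $r_n^4\sim4\log n$. An explicit expansion, which we do not need, is given in \cite{Mor}.

\begin{theorem}\label{t:main}
Let $X$ be a real or complex i.i.d.\ matrix. As $n\to\infty$, the point process
\[
\Pi_n=\sum_{i:\ \lambda_i/\sqrt n\in\mathbb D}\delta_{(\lambda_i/\sqrt n,\ r_n^3(d_i-r_n))}
\]
converges in distribution, for the vague topology on $\mathbb D\times(-\infty,\infty]$, to the Poisson process with intensity $\d^2z\,e^{-x}\,\d x$.
\end{theorem}

\begin{corollary}\label{c:gumbel}
Let $B$ be a Borel set with $\overline B\subset\mathbb D$, $|B|>0$ and $|\partial B|=0$. Let $d^{(k)}(B)$ be the $k$-th largest of the $d_i$ with $\lambda_i\in\sqrt nB$, or $0$ if there are fewer than $k$ of them. For fixed $k\ge1$ and $x\in\R$,
\[
\P\Big(r_n^3\big(d^{(k)}(B)-r_n\big)-\log|B|\le x\Big)\longrightarrow e^{-e^{-x}}\sum_{j=0}^{k-1}\frac{e^{-jx}}{j!}.
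\]
In particular, the largest gap has Gumbel fluctuations, and $d^{(1)}(B)^4/(4\log n)\to1$ in probability.
\end{corollary}

Both results rest on a comparison theorem for rare local events. For $S\subset\C$ and $\delta>0$, let
\[
S^\delta=\{w:\dist(w,S)\le\delta\},\qquad S^{-\delta}=\{w:\dist(w,S^c)>\delta\}.
\]

\begin{theorem}\label{t:comp}
For every $m\in\mathbb N$ there is $c>0$ with the following property. Let $X,X'$ be i.i.d.\ matrices, each real or complex, and let $\cK$ be a compact subset of both bulks. Fix $C_0,D>0$ and put $\delta=(\log n)^{-C_0}$. Then for all large $n$, all nonempty Borel sets $S_i,T_i\subset\sqrt n\cK$ of diameter at most $\log n$, and all integers $a_i,b_i$,
\begin{multline*}
\P\big(\xi[X](S_i)\ge a_i\text{ and }\xi[X](T_i)\le b_i\text{ for all }i\le m\big)\\
\le(1+n^{-c})\,\P\big(\xi[X'](S_i^\delta)\ge a_i\text{ and }\xi[X'](T_i^{-\delta})\le b_i\text{ for all }i\le m\big)+n^{-D}.
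\end{multline*}
\end{theorem}

\begin{remark}
If $\chi$ is discrete, the points $\lambda_i/\sqrt n$ lie in a deterministic countable set. Some regularity of $B$ is therefore necessary, and convergence in the Kantorovich--Rubinstein distance of \cite{LO}, which is built on total variation, cannot hold in general. We do not obtain a rate in Theorem~\ref{t:main}. We also do not treat the spectral edge or, for real matrices, the vicinity of the real axis.
\end{remark}

\section{Preliminaries}

\subsection{Conventions}
We fix a compact set $\cK\subset\mathbb D$ and enlarge it slightly when convenient. An event holds \emph{with overwhelming probability} (w.o.p.) if for every $D$ its complement has probability at most $n^{-D}$ for large $n$. We write $x\prec y$, or $x=O_\prec(y)$, if $|x|\le n^\epsilon y$ w.o.p.\ for every $\epsilon>0$. Such statements are uniform in all deterministic parameters, and they depend on the entry law only through the constants $C_p$. Our resolvents are $n^C$-Lipschitz in their parameters, so by a net argument the bounds on them hold for all parameter values simultaneously.

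We write $\alpha\lap\beta$ if there is $c>0$ such that $\alpha\le(1+n^{-c})\beta+n^{-D}$ for every $D$ and all large $n$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. We set $\la N\ra=n^{-1}\tr N$ for matrices of size $n$ or $2n$. The projections onto the two halves of $\C^{2n}$ are $E_1$ and $E_2$.

\subsection{Hermitization}
For $z\in\C$, $\eta>0$ and $Z=X-z$, define
\[
H^z=\begin{pmatrix}0&Z\\Z^*&0\end{pmatrix},\qquad
G^z(\eta)=(H^z-\ii\eta)^{-1}=\begin{pmatrix}\ii\fa&\fc^*\\ \fc&\ii\fb\end{pmatrix},\qquad
\Gamma^z(\eta)=\big((H^z)^2+\eta^2\big)^{-1/2}.
\]
Here $\fa=\eta(ZZ^*+\eta^2)^{-1}$, $\fb=\eta(Z^*Z+\eta^2)^{-1}$ and $\fc=Z^*(ZZ^*+\eta^2)^{-1}$. Both $\Gamma$ and $\Im G=\diag(\fa,\fb)$ are block diagonal. Let $s_1(z)\le\dots\le s_n(z)$ be the singular values of $nZ$, so that $\la\fa(K/n)\ra=\sum_jK/(s_j^2+K^2)$. For $\eta\le\eta'$, the spectral theorem gives
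\begin{equation}\label{e:mono}
\Gamma(\eta')\le\Gamma(\eta)\le\frac{\eta'}\eta\Gamma(\eta'),\qquad G(\eta')=\Gamma(\eta)^{1/2}\Theta\,\Gamma(\eta)^{1/2}\quad\text{with }\|\Theta\|\le1.
\end{equation}
If $\|H^z\|\le5$ and $\eta\le1$, it also gives
\begin{equation}\label{e:dyadic}
c\,\Gamma(\eta)\le\sum_{j\ge0:\ 2^j\eta\le1}\Im G(2^j\eta)\le C\,\Gamma(\eta).
\end{equation}

For $\Im\omega>0$, let $\fm^z(\omega)$ be the solution with positive imaginary part of
$-1/\fm=\omega+\fm-|z|^2/(\omega+\fm)$.
Then $\fm^z(\ii\eta)=\ii\rho^z(\eta)$, where $\rho^z(0)=\sqrt{1-|z|^2}$. For $z\in\cK$, the function $\rho^z$ is Lipschitz on $[0,10]$ and is bounded there above and below by positive constants.

The next lemma collects the known results that we use. Parts (a)--(d) are the norm bound, the local law and its standard consequences; see \cite[Theorem 5.2]{AEK} and \cite[Section 3.1]{CEX}. (The laws extend below $\eta=n^{-1+\epsilon}$ by monotonicity, and the limiting density of $H^z$ is even and smooth near $0$.) Part (e) is the bulk case of the two-resolvent bound of \cite[Section 3]{CEX}.

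\begin{lemma}\label{l:local}
Let $X$ be a real or complex i.i.d.\ matrix, and let $z,z_1,z_2$ range over a compact subset of the open unit disk. For some $c>0$ and every $\epsilon>0$:
\begin{itemize}
\item[(a)] $\|X\|\le3$ w.o.p.;
\item[(b)] $\frac12\la(H^z-\omega)^{-1}\ra-\fm^z(\omega)\prec(n\Im\omega)^{-1}$ for $|\Re\omega|\le c$ and $\Im\omega\ge1/n$;
\item[(c)] $s_j(z)-\varpi_zj\prec1$ for $j\le\sqrt n$, where $\varpi_z=\pi/(2\sqrt{1-|z|^2})$;
\item[(d)] $\max_{\alpha,\beta}|G^z(\eta)_{\alpha\beta}|\prec1+(n\eta)^{-1}$ for $n^{-2}\le\eta\le1$;
\item[(e)] $\la\Im G^{z_1}(\eta_1)\Im G^{z_2}(\eta_2)\ra\prec|z_1-z_2|^{-2}$ for $\eta_1,\eta_2\in[n^{-1+\epsilon},1]$.
\end{itemize}
\end{lemma}

By \eqref{e:mono} and \eqref{e:dyadic}, part (e) implies
\begin{equation}\label{e:decay}
\la\Gamma^{z_1}(\eta_1)\Gamma^{z_2}(\eta_2)\ra\prec|z_1-z_2|^{-2},\qquad\eta_1,\eta_2\ge1/n.
\end{equation}

\subsection{Characteristics}
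Fix $\tau\in(0,1/10)$ and put $t=n^{-\tau}$. Let $A$ be an i.i.d.\ matrix. Let $W_u$ be an independent matrix of independent complex Brownian motions with $\E|(W_u)_{\alpha\beta}|^2=u/n$. For $t_0\le t$, set
\[
M_u=\sqrt{1-t_0}\,A+W_u,\qquad0\le u\le t_0.
\]
If $A$ is real, we call $M_{t_0}$ a \emph{mixed matrix}; its bulk is that of the real case. The letter $M$ always denotes $\sqrt{1-t}\,A+W_t$, with $A$ real or complex.

With $v=1-t_0+u$, the matrix $M_u/\sqrt v$ is complex i.i.d.\ or mixed. The deterministic approximation for $M_u$ is $\fm_u(\omega)=v^{-1/2}\fm^{z/\sqrt v}(\omega/\sqrt v)$. The equation for $\fm_u$ involves $\omega$ and $v$ only through $\omega+v\fm_u$. Hence $\fm_u$ is constant along the \emph{characteristics} $\dot\omega_u=-\fm_u(\omega_u)$, which are straight lines. On the imaginary axis we write $\dot\eta_u=-\rho_u(\eta_u)$. These characteristics do not cross, and below height $10$ their speed is of order one. In particular, $\int_0^u\eta_{u'}^{-p}\,\d u'\le C\eta_u^{1-p}$ for $p>1$.

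Let $\cW=\left(\begin{smallmatrix}0&W\\W^*&0\end{smallmatrix}\right)$. The It\^o rules are
\begin{equation}\label{e:rules}
\begin{gathered}
\d\cW\,N\,\d\cW=\big(\la NE_2\ra E_1+\la NE_1\ra E_2\big)\d u,\qquad|\la N\,\d\cW\ra|^2\le n^{-3}\|N\|_2^2\,\d u,\\
|\la\d\cW\,N\,\d\cW^{\mathsf T}N'\ra|\le n^{-2}\|N\|_2\|N'\|_2\,\d u.
\end{gathered}
\end{equation}
Along a characteristic, the resolvent $G=G^z(\eta_u)$ of $M_u$ therefore satisfies
\begin{equation}\label{e:ito}
\d G=-G\,\d\cW\,G+\ii\big(\la\fa\ra-\rho_u(\eta_u)\big)G^2\,\d u.
\end{equation}
We bound martingales by the Burkholder--Davis--Gundy inequality. All integrands are deterministically bounded by $n^C$, so estimates with $\prec$ may be integrated.

Local laws for mixed matrices appear in \cite{CL}. We include the short argument for the statement we need.

\begin{lemma}\label{l:mixed}
Parts (a), (b) and (c) of Lemma~\ref{l:local} hold for mixed matrices.
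\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality, since for i.i.d.\ matrices it holds with any constant above $2$. Part (c) follows from (b) and the symmetry of the spectrum of $H^z$ by the usual Helffer--Sj\"ostrand argument.

For (b), we may assume $\Im\omega\ge n^{-1+\epsilon}$. Follow the characteristic with $\omega_{t_0}=\omega$. Put $\eta_u=\Im\omega_u$, $\fm=\fm_{t_0}(\omega)$ and $g_u=\frac12\la(H^z_u-\omega_u)^{-1}\ra$, where $H^z_u$ is built from $M_u$. Stop when $|g_u-\fm|$ reaches $n^{\epsilon/2}/(n\eta_u)$. As in \eqref{e:ito}, the drift of $g_u$ before this time is at most $\beta_u|g_u-\fm|$, where $\beta_u=(\Im\fm+n^{-\epsilon/2})/\eta_u$. Its quadratic variation has rate at most $Cn^{-2}\eta_u^{-3}$. Thus the initial error and the martingale are both $O_\prec(1/(n\eta_u))$. Since $\dot\eta_u=-\Im\fm$, we have $\exp\int_{u'}^u\beta\le2\eta_{u'}/\eta_u$. Gronwall's inequality gives $g_u-\fm\prec1/(n\eta_u)$ up to the stopping time, so w.o.p.\ the process is never stopped.
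\end{proof}

Consequently, the coefficient of $G^2$ in \eqref{e:ito} is $O_\prec(1/(n\eta_u))$.

\subsection{The Ginibre process}\label{s:gin}
We recall some standard facts; see \cite{HKPV} and \cite[Section 2]{Mor}. If $\chi$ is a standard complex Gaussian, then $\xi_n=\xi[X]$ is determinantal with kernel
\[
\sK_n(z,w)=\frac1\pi e^{-(|z|^2+|w|^2)/2}\sum_{j<n}\frac{(z\bar w)^j}{j!}.
\]
It has negative associations \cite[Theorem 3.7]{Lyo}. For $f\ge0$, Hadamard's inequality gives
\begin{equation}\label{e:had}
\E\prod_j\big(1+f(\lambda_j)\big)\le\exp\int f(w)\sK_n(w,w)\,\d^2w.
\end{equation}

The kernel $\sK=\sK_\infty$ defines a stationary process $\xi_\infty$. We have $\sK_n\le\sK$ as operators, $|\sK_n|\le1/\pi$, and $|\sK(z,w)|=\pi^{-1}e^{-|z-w|^2/2}$. Moreover, $|\sK-\sK_n|\le e^{-cn}$ on $\sqrt n\cK\times\sqrt n\cK$. The restriction of $\sK$ to a disk of radius $r$ has eigenvalues $\P(\gamma_j\le r^2)$, $j\ge1$. The number of points of $\xi_\infty$ in the disk is a sum of independent Bernoulli variables with these means. Under the reduced Palm measure at the center, the term $j=1$ is absent and the disk is empty with probability $q(r)$. Finally, by \cite[Proposition 7.2.1]{HKPV},
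\begin{equation}\label{e:hole}
\P\big(\xi_\infty(B_r(0))=0\big)=e^{-r^2}q(r)=e^{-(1/4+o(1))r^4},\qquad r\to\infty.
\end{equation}

\section{Auxiliary statements}

\subsection{Two estimates for Ginibre matrices}

\begin{lemma}\label{l:gingap}
Fix $m$ and $C_0$, and let $\delta=(\log n)^{-2}$ and $w_1,\dots,w_m\in\sqrt n\cK$. The following hold uniformly.
\begin{itemize}
\item[(a)] Suppose the $w_i$ are at mutual distance at least $\log n$. Let $|x_i|\le C_0$, and let $Q_i\subset B_\delta(w_i)$ be Borel sets with $|Q_i|\ge\delta^2/2$. Then
\[
\P\big(\xi_n(Q_i)\ge1\text{ and }\xi_n(B_{r_n+x_i/r_n^3}(w_i))\le1\text{ for all }i\big)=(1+o(1))\prod_i\frac{|Q_i|e^{-x_i}}n.
\]
\item[(b)] If $\alpha_i\in[1/5,1]$ and the disks $B_{\alpha_ir_n}(w_i)$ are disjoint, the probability that each contains at most one point of $\xi_n$ is at most $n^{-\sum_i\alpha_i^4+o(1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
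Gamma densities are log-concave, so $y\mapsto-\log q(\sqrt y)$ is convex. By \eqref{e:hole} it is asymptotic to $y^2/4$, and hence its derivative is asymptotic to $y/2$. Thus $r_n^4\sim4\log n$ and $-(\log q)'(r)\sim r^3$. It follows that
\begin{equation}\label{e:q}
q(r_n+x/r_n^3)=(1+o(1))\,\pi e^{-x}/n\qquad\text{locally uniformly in }x.
\end{equation}

For (a), let $\mathcal U=\bigcup_iB_{2r_n}(w_i)$. On $\mathcal U$ we compare $\xi_n$ with the process formed by independent copies of $\xi_\infty$ on the $m$ disks. The two kernels differ pointwise by at most $\beta=e^{-(\log n)^2/4}$. By \cite[Lemma 3.4.2]{AGZ}, their $j$-point functions differ by at most $j^{1+j/2}\beta$. Inclusion--exclusion then bounds the total variation distance by
\begin{equation}\label{e:tv}
\beta\sum_{j\ge1}\frac{(2|\mathcal U|)^jj^{1+j/2}}{j!}\le\beta e^{C|\mathcal U|^2}\le\beta n^C.
\end{equation}
This is smaller than any power of $n$, so it suffices to treat $\xi_\infty$ with $m=1$. For $r>2\delta$, at most one point of $Q_1$ has a gap larger than $r$. By the Palm formula, there is such a point with probability $|Q_1|q(r)/\pi$. Therefore
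\[
\frac{|Q_1|}\pi q(r+\delta)\le\P\big(\xi_\infty(Q_1)\ge1,\ \xi_\infty(B_r(w_1))\le1\big)\le\frac{|Q_1|}\pi q(r-\delta)
\]
for $r>3\delta$. Since $\delta r_n^3\to0$, (a) follows from \eqref{e:q}.

For (b), negative association reduces the claim to $m=1$, and \eqref{e:tv} lets us replace $\xi_n$ by $\xi_\infty$. The Bernoulli means for a disk of radius $r$ sum to $r^2$ and are at most $1-e^{-r^2}$. Hence
\[
\P\big(\xi_\infty(B_r(0))\le1\big)\le(1+r^2e^{r^2})\,\P\big(\xi_\infty(B_r(0))=0\big),
\]
and \eqref{e:hole} applies.
\end{proof}

\begin{lemma}\label{l:ginres}
Let $X$ be a complex Ginibre matrix. Fix $C_0,\epsilon>0$ and put $\delta=(\log n)^{-C_0}$. Then w.o.p., $s_1(\zeta/\sqrt n)\ge n^{-\epsilon}$ for every $\zeta\in\sqrt n\cK$ at distance at least $\delta$ from $\{\lambda_1,\dots,\lambda_n\}$.
\end{lemma}

\begin{proof}
The matrix $\sqrt nX$ is unitarily equivalent to an upper triangular matrix $T$ with diagonal $(\lambda_j)$. Its entries above the diagonal are independent standard complex Gaussians, independent of $(\lambda_j)$ \cite[Chapter 6]{HKPV}. Fix $\zeta$ and put $y_j=|\lambda_j-\zeta|^{-2}$. The $i$-th row $x$ of $(T-\zeta)^{-1}$ satisfies $x_j=0$ for $j<i$, $|x_i|^2=y_i$, and
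\[
x_j=-(\lambda_j-\zeta)^{-1}\sum_{h<j}x_hT_{hj}\qquad\text{for }j>i.
\]
Given the eigenvalues, $\|x\|^2$ thus has the law of $y_i\prod_{j>i}(1+y_je_j)$, where the $e_j$ are independent standard exponentials.

Fix $p\in\mathbb N$, and let constants depend on $p$. We have $\|1+ye_1\|_{L^p}\le e^{y+Cy^2}$ for $y\le1$, and $\|1+ye_1\|_{L^p}\le Cy$ for $y>1$. Set
\[
N=\xi_n(B_1(\zeta)),\qquad\Sigma=\sum_j(y_j+Cy_j^2)\one\{y_j\le1\}.
\]
If no eigenvalue is within $\delta/2$ of $\zeta$, the conditional $L^p$ norm of $\|(T-\zeta)^{-1}\|_2^2$ is at most
\begin{equation}\label{e:Lp}
(4N\delta^{-2}+\Sigma)\,(C\delta^{-2})^N\,e^\Sigma.
\end{equation}
The intensity of $\xi_n$ is at most $1/\pi$ and has total mass $n$. So for each fixed $p'$, \eqref{e:had} gives
\[
\E e^{p'\Sigma}\le\exp\Big(\frac{p'}\pi\int_{1\le|w|\le\sqrt n}\frac{\d^2w}{|w|^2}+C(p')\Big)=e^{C(p')}n^{p'}.
\]
Hence $e^\Sigma\prec n$ and $\Sigma\prec1$. Next, $\sK_n\le\sK$ and $\P(\gamma_j\le1)\le1/j!$ give
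\[
\E y^N\le\prod_{j\ge1}(1+y/j!)\le e^{C(\log y)^2},\qquad y\ge2.
\]
Taking for $y$ any fixed power of $\log n$ shows that $(C\delta^{-2})^N\prec1$. Thus \eqref{e:Lp} is $O_\prec(n)$.

As $p$ is arbitrary, Markov's inequality gives $\|(T-\zeta)^{-1}\|\prec\sqrt n$ on the event that no eigenvalue is within $\delta/2$ of $\zeta$. The function $s_1(\zeta/\sqrt n)=\sqrt n/\|(T-\zeta)^{-1}\|$ is $\sqrt n$-Lipschitz in $\zeta$, so a union bound over a $1/n$-net finishes the proof.
\end{proof}

\subsection{Overlaps of singular vectors}
For an $n\times n$ matrix $Y$, write $\widehat Y=\left(\begin{smallmatrix}0&Y\\0&0\end{smallmatrix}\right)$.

\begin{lemma}\label{l:overlap}
Let $z\in\cK$, $\eta\in[1/n,1]$, and $Y\in\{I,\ \sqrt{1-t}\,A-z\}$. For the matrix $M$ and $\Gamma=\Gamma^z(\eta)$,
\[
\|\Gamma^{1/2}\widehat Y\Gamma^{1/2}\|_2\prec t^{-2}\sqrt n,\qquad\|\Gamma^{1/2}\widehat Y\Gamma^{1/2}\|\prec t^{-2}\sqrt n\,(n\eta)^{-1/8}.
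\]
\end{lemma}

\begin{proof}
By \eqref{e:mono} we may assume $\eta\ge n^{-1+\epsilon}$ for a fixed small $\epsilon>0$. We use the flow with $t_0=t$. The matrix $Y$ is known at time $0$, and we replace it by $0$ on the negligible event $\|Y\|>5$. Let $\eta^*_u$ be the characteristic with $\eta_t^*=n^{-1+\epsilon}$, so that $\eta^*_0\ge ct$. Suppose that for a deterministic $\Lambda\in[1,n]$,
\begin{equation}\label{e:hyp}
\|\Gamma^{1/2}\widehat Y\Gamma^{1/2}\|_2\prec\Lambda\sqrt n\qquad\text{for the matrices }M_u,\ 0\le u\le t,\text{ and all }\eta\ge\eta_u^*.
\end{equation}
This is trivially true for $\Lambda=n$.

Let $G_j=G^z(\eta_j)$ and $\eta=\min_j\eta_j\ge\eta_u^*$. Consider a product $N_p=G_1Y_1G_2\cdots Y_pG_{p+1}$ with $Y_j\in\{\widehat Y,\widehat Y^*\}$. We factor each $G_j$ as in \eqref{e:mono} and use $\|\Gamma\|\le1/\eta$ and $\|\Gamma\|_2^2\prec n/\eta$. For $e\in\{1,2\}$, this gives
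\begin{equation}\label{e:chains}
\|N_p\|_2\prec\frac{\Lambda^pn^{p/2}}\eta\quad(p\ge1),\qquad\la N_1E_e\ra\prec\frac\Lambda{\sqrt\eta},\qquad\la N_pE_e\ra\prec\frac{\Lambda^pn^{p/2-1}}\eta\quad(p\ge2).
\end{equation}
Now let each $\eta_j$ follow a characteristic between $\eta^*$ and $5$, and set $T_u=\la G_1Y_1\cdots G_pY_p\ra$. By \eqref{e:chains}, the two terms of \eqref{e:ito} contribute only to the error in
\begin{equation}\label{e:T}
T_u=T_0+\int_0^u\mathcal R\,\d u'+O_\prec\Big(\frac{\Lambda^pn^{p/2-1}}{\sqrt{n\eta_u}}\Big),\qquad|T_0|\le Ct^{-p}.
\end{equation}
Here $\mathcal R$ comes from the covariations of distinct resolvents. With cyclic indices,
\[
\mathcal R=\sum_{i<j}\sum_{e\ne e'}\la G_iY_i\cdots Y_{j-1}G_jE_e\ra\,\la G_jY_j\cdots Y_{i-1}G_iE_{e'}\ra.
\]

First take $p=1$, so that $\mathcal R=0$, and put $f_u(\eta)=\la G\widehat Y\ra=\la\fc Y\ra$. For $\eta^*_u\le\eta\le3$,
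\[
f_u(\eta)=f_0\big(\eta+u\rho_u(\eta)\big)+O_\prec\big(\Lambda/(n\sqrt\eta)\big).
\]
The main term is $Ct^{-2}$-Lipschitz in $\eta$. As in \eqref{e:chains}, $f_u''=-2\la G^3\widehat Y\ra\prec\Lambda\eta^{-3/2}$. A difference quotient with step $\sqrt{\eta/n}$ therefore yields
\begin{equation}\label{e:fprime}
f_u'(\eta)\prec t^{-2}+\frac\Lambda{\sqrt n\,\eta},\qquad\eta_u^*\le\eta\le2.
\end{equation}

Next take $p=2$ and $T=\la G_1\widehat YG_2\widehat Y^*\ra=-\la\fa_1Y\fb_2Y^*\ra$, with final parameters at most $1$. Block multiplication gives $|\mathcal R|\le2|\la\fc_2\fa_1Y\ra\la\fb_2\fc_1Y\ra|$, and
\[
\frac{\fc_2\fa_1}{\eta_1}=\frac{\fb_2\fc_1}{\eta_2}=\frac{\fc_1-\fc_2}{\eta_2^2-\eta_1^2}.
\]
So each of the two factors is bounded by the supremum of $|f_u'|$ between $\eta_1$ and $\eta_2$. By \eqref{e:T} and \eqref{e:fprime}, $T_u\prec t^{-3}+n^{-\epsilon/2}\Lambda^2$. Summing over dyadic $\eta_1,\eta_2$ with \eqref{e:dyadic} shows that \eqref{e:hyp} holds with $t^{-2}+n^{-\epsilon/4}\Lambda$ in place of $\Lambda$. After finitely many iterations it holds with $\Lambda=t^{-2}$, which is the first claim.

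Finally take $p=4$, $\Lambda=t^{-2}$ and $T=\la(\fa_1Y\fb_2Y^*)^2\ra$. By \eqref{e:chains}, $\mathcal R\prec\Lambda^4(\sqrt n\,\eta^{-3/2}+\eta^{-2})$. Hence \eqref{e:T} gives
\[
\|\fa_1^{1/2}Y\fb_2^{1/2}\|^4\le nT_t\prec t^{-8}n^2(n\eta)^{-1/2}.
\]
By \eqref{e:dyadic}, $\|\Gamma^{1/2}\widehat Y\Gamma^{1/2}\|^2\le C\sum\|\fa_1^{1/2}Y\fb_2^{1/2}\|^2$, where the sum is over dyadic $\eta_1,\eta_2\in[\eta,1]$. This proves the second claim.
\end{proof}

\begin{lemma}\label{l:ab}
For the matrix $M$, $z\in\cK$ and $\eta=K/n$ with $1\le K\le\sqrt n$, we have $\la\fa\fb\ra=1+O_\prec(t^{-6}K^{-1/12})$.
\end{lemma}

\begin{proof}
The function $\Phi=n^{-1}\log\det(ZZ^*+\eta^2)$ satisfies $\partial_\eta\Phi=2\la\fa\ra$ and $\partial_z\partial_{\bar z}\Phi=\la\fa\fb\ra$. Put $\Phi_0=\log((\eta+\rho^z)^2+|z|^2)-(\rho^z)^2$. The equation for $\fm^z$ gives $\partial_\eta\Phi_0=2\rho^z$. At $\eta=n$, both functions equal $2\log n+O_\prec(n^{-2})$. Integrating the local law from there gives
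\[
\Phi=\Phi_0+O_\prec(1/n)=|z|^2-1+2\eta\sqrt{1-|z|^2}+O_\prec(1/n).
\]
Let $\varphi$ be a smooth probability density on the disk of radius $K^{1/24}/\sqrt n$ around $z$, with $\int|\Delta\varphi|\le CnK^{-1/12}$. Integration by parts shows that $\int\varphi\la\fa\fb\ra=1+O_\prec(K^{-1/12})$.

The $z$ and $\bar z$ derivatives of $\la\fa\fb\ra=-\la G\widehat IG\widehat I^*\ra$ are sums of traces with three factors $\widehat I$ or $\widehat I^*$. We apply Lemma~\ref{l:overlap}, with the Hilbert--Schmidt bound for two factors and the operator bound for the third. The derivatives are thus $O_\prec(t^{-6}\sqrt nK^{-1/8})$, and $\la\fa\fb\ra$ varies by $O_\prec(t^{-6}K^{-1/12})$ on the disk.
\end{proof}

When $A$ is real, we connect $M$ to a real matrix. Let $W^\R$ be an independent real Ginibre matrix with entries of variance $1/n$, and set
\[
X_u=\sqrt{1-t}\,A+\sqrt{t-u}\,W^\R+W_u,\qquad0\le u\le t.
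\]
Each $X_u$ is mixed, $X_0$ is a real i.i.d.\ matrix, and $X_t=M$. Let $\partial_{\alpha\beta}$ be the holomorphic derivative in the entry $(\alpha,\beta)$. For a smooth real function $F$ with bounded derivatives, Gaussian integration by parts gives
\begin{equation}\label{e:rc}
\frac{\d}{\d u}\E F(X_u)=-\Re\,\E\,\frac1n\sum_{\alpha,\beta\le n}\partial_{\alpha\beta}^2F(X_u).
\end{equation}

\begin{lemma}\label{l:transpose}
Write $\Gamma_j=\Gamma^{z_j}(\eta_j)$, where $z_j\in\cK$ and $\eta_j\in[1/n,1]$.
\begin{itemize}
\item[(a)] For a mixed matrix, and simultaneously for all $N=\Gamma_1^{1/2}\Theta\Gamma_2^{1/2}$ and $N'=\Gamma_3^{1/2}\Theta'\Gamma_4^{1/2}$,
\[
\frac1n\sum_{\alpha,\beta\le n}N_{n+\beta,\alpha}N'_{n+\beta,\alpha}\prec\|\Theta\|\|\Theta'\|.
\]
\item[(b)] The bound \eqref{e:decay} holds for $M$, for $z_1,z_2\in\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
The left side in (a) equals $\la E_2NE_1N'^{\mathsf T}\ra$. Its modulus is at most $\|\Theta\|\|\Theta'\|\la\Gamma_1\Gamma_3^{\mathsf T}\ra^{1/2}\la\Gamma_2\Gamma_4^{\mathsf T}\ra^{1/2}$. It is thus enough to prove $\la\Gamma_1\Gamma_2^{\mathsf T}\ra\prec1$, and we may assume $\eta_j\ge n^{-1+\epsilon}$. Realize the matrix as $M_{t_0}$. At time $0$ it is real, so $\Gamma_2^{\mathsf T}=\Gamma^{\bar z_2}(\eta_2)$. Since $|z_1-\bar z_2|\ge c$, the bound at time $0$ follows from \eqref{e:decay}.

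Suppose that $\la\Gamma_1\Gamma_2^{\mathsf T}\ra\prec\Lambda$ at all times and for all $\eta_j\ge n^{-1+\epsilon}$. This is true for $\Lambda=n^2$. Let $E\in\{E_1,E_2\}$ and $\eta=\min(\eta_1,\eta_2)$. By \eqref{e:mono}, the squared Hilbert--Schmidt norms of $G_1EG_2^{\mathsf T}$ and $G_2^{\mathsf T}EG_1$ are $O_\prec(n\Lambda/\eta^2)$. The trace norms of $G_1EG_2^{\mathsf T}EG_1$ and $G_2^{\mathsf T}EG_1EG_2^{\mathsf T}$ are $O_\prec(n\Lambda/\eta)$. By \eqref{e:rules} and \eqref{e:ito}, along characteristics $\la G_1EG_2^{\mathsf T}E\ra$ has drift $O_\prec(\Lambda/(n\eta^2))$ and quadratic variation rate $O_\prec(\Lambda^2/(n\eta^2))$. It therefore changes by $O_\prec(n^{-\epsilon/2}\Lambda)$. Its sum over $E$ is $-\la\Im G_1(\Im G_2)^{\mathsf T}\ra$. By \eqref{e:dyadic} we may replace $\Lambda$ by $1+n^{-\epsilon/2}\Lambda$, and iteration proves (a).

In (b) only real $A$ needs an argument. Let
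\[
\Phi=1+\sum_{i,j\ge0:\ 2^i\eta_1,\,2^j\eta_2\le1}\la\Im G^{z_1}(2^i\eta_1)\Im G^{z_2}(2^j\eta_2)\ra.
\]
By \eqref{e:dyadic}, w.o.p.\ $\|\Gamma_1^{1/2}\Gamma_2^{1/2}\|^2\le n\la\Gamma_1\Gamma_2\ra\le Cn\Phi$. Each summand of $\Phi$ has the form $-\sum_E\la G_1EG_2E\ra$. Its derivative $\partial_{\alpha\beta}$ is $1/n$ times a sum of $(n+\beta,\alpha)$ entries of products of resolvents. Its second derivative is $1/n$ times a sum of products of two such entries. In every term, $G_1$ and $G_2$ are adjacent in exactly two places. After factoring by \eqref{e:mono}, each of these places contributes $\|\Gamma_1^{1/2}\Gamma_2^{1/2}\|$. Part (a) now gives, for $X_u$,
\[
\frac1n\sum_{\alpha,\beta}\partial_{\alpha\beta}^2\Phi\prec\Phi,\qquad\frac1n\sum_{\alpha,\beta}(\partial_{\alpha\beta}\Phi)^2\prec\Phi^2.
\]
By \eqref{e:rc}, $|\frac{\d}{\d u}\E\Phi^p|\le n^\tau\E\Phi^p$ for each fixed $p$ and large $n$. Hence $\E\Phi(M)^p\le e\,\E\Phi(X_0)^p$. Now apply \eqref{e:decay} to $X_0$ and use Markov's inequality.
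\end{proof}

\subsection{Resampling the smallest singular values}
Fix $\kappa\in(0,1/300]$, assume $\tau\le10^{-4}\kappa$, and set
\begin{equation}\label{e:par}
l=\lceil n^\kappa\rceil,\qquad k=l^{32},\qquad J=k^4,\qquad R=l^{1/10000}.
\end{equation}
Then $t^{-1}\le R$ and $J\le\sqrt n$. On $(0,\infty)^J$ define
\[
f(x_1,\dots,x_J)=\prod_ix_i\prod_{i<j}(x_j^2-x_i^2)_+^2.
\]
For $y=(y_{k+1},\dots,y_J)$ positive and strictly increasing, let $\nu_y$ be the probability measure on $(0,\infty)^k$ with density proportional to $f(\cdot,y)$.

\begin{lemma}\label{l:sampler}
Let $\upsilon$ be uniform on $(0,1)^k$. There is a measurable function $\mathsf x(\upsilon,y)$ with law $\nu_y$ whose coordinates are nondecreasing and homogeneous of degree one in $y$.
\end{lemma}

\begin{proof}
The inequality $f(x\vee x')f(x\wedge x')\ge f(x)f(x')$ holds for each factor of $f$, and hence for $f$. It passes to the marginals $f_i=\int f\,\d x_1\cdots\d x_{i-1}$ by \cite[Proposition 3.2]{KR}. So the conditional law of $x_i$ given $x_{i+1},\dots,x_J$ increases with these variables in the likelihood ratio order, and its quantiles are nondecreasing in them. The quantiles are homogeneous of degree one because $f_i$ is homogeneous. Generate $x_k,x_{k-1},\dots,x_1$ in turn as the quantiles of orders $\upsilon_k,\dots,\upsilon_1$.
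\end{proof}

Fix $z\in\cK$. The singular values of $M-z$ are almost surely distinct and positive. Let $Z_>$ be obtained from the singular value decomposition of $M-z$ by replacing the $k$ smallest singular values with $0$. Let $U_0,V_0$ be $n\times k$ isometries onto $\ker Z_>^*$ and $\ker Z_>$, chosen as measurable functions of $Z_>$. Then
\[
M-z=Z_>+n^{-1}U_0\sS V_0^*
\]
for a $k\times k$ matrix $\sS$. Take $\upsilon$ as above and Haar unitaries $P,P'\in U(k)$, independent of each other and of $(A,M)$. Define
\[
M^\sharp-z=Z_>+n^{-1}U_0\sS^\sharp V_0^*,\qquad\sS^\sharp=P\diag\big(\mathsf x(\upsilon,(s_j)_{k<j\le J})\big)P'^*.
\]

\begin{lemma}\label{l:resample}
Uniformly over Borel sets $\cE$ of matrices, $\P(M\in\cE)\lap\P(M^\sharp\in\cE)\lap\P(M\in\cE)$.
\end{lemma}

\begin{proof}
In singular value coordinates, Lebesgue measure on $\C^{n\times n}$ is proportional to the product of two Haar measures and $\prod_is_i\prod_{i<j}(s_j^2-s_i^2)^2\,\d s$. Given $A$, the matrix $Z=M-z$ has density proportional to $\exp(-\frac nt\|Z-Y\|_2^2)$, where $Y=\sqrt{1-t}\,A-z$. Condition on $(A,Z_>)$. The density of the law of $\sS$ with respect to that of $\sS^\sharp$ is then proportional to
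\begin{equation}\label{e:density}
\exp\Big(-\frac{\|\sS\|_2^2}{nt}+\frac2t\Re\tr\sS^*U_0^*YV_0\Big)\prod_{j>J}\det\Big(I-\frac{\sS^*\sS}{s_j^2}\Big)^2,\qquad\|\sS\|<s_{k+1}.
\end{equation}
The following bounds depend only on $(A,Z_>)$ and hold w.o.p.:
\[
s_{k+1}\le Ck,\qquad\sum_{j>J}s_j^{-2}\le\frac CJ,\qquad\|U_0^*YV_0\|_2\le\frac k{t^3\sqrt n}.
\]
The first is rigidity. The second follows from $s_J\ge cJ$ and $\la\fa(J/n)\ra\le C$. The third is Lemma~\ref{l:overlap} with $\eta=k/n$. Under these bounds $\|\sS\|_2^2\le Ck^3$, and the logarithm of \eqref{e:density} is
\[
O\Big(\frac{k^3}{nt}+\frac{k^{5/2}}{t^4\sqrt n}+\frac{k^3}J\Big)=O(1/k)
\]
uniformly in $\sS$. The normalized density is therefore $1+O(1/k)$.
\end{proof}

In particular, every estimate that holds w.o.p.\ for $M$ also holds w.o.p.\ for $M^\sharp$.

\subsection{Reduction to a Gaussian pencil}
Write $n(M^\sharp-z)=U\Sigma V^*$, where the first $k$ columns of $U$ and $V$ are $U_0P$ and $V_0P'$, and the other columns are functions of $Z_>$. In this subsection $s_j=\Sigma_{jj}$. Put $\Omega=\sqrt n\,U^*V$ and
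\[
\cP(\zeta)=nU^*\big(M^\sharp-z-\zeta/\sqrt n\big)V=\Sigma-\zeta\Omega.
\]
With $\sD_K=(\Sigma^2+K^2)^{-1/4}$, Lemma~\ref{l:overlap} for $Y=I$ states that
\begin{equation}\label{e:Omega}
\|\sD_K\Omega\sD_K\|_2\prec t^{-2},\qquad\|\sD_K\Omega\sD_K\|\prec t^{-2}K^{-1/8},\qquad1\le K\le n.
\end{equation}
We split these matrices into blocks of sizes $l$ and $n-l$, and set $\cS=\cP_{11}-\cP_{12}\cP_{22}^{-1}\cP_{21}$. Finally, let $\hat s=\mathsf x(\upsilon,(\varpi_zj)_{k<j\le J})$.

\begin{lemma}\label{l:pencil}
On an extension of the probability space there is an $l\times l$ matrix $\sG$ of independent standard complex Gaussians, independent of $(M,\upsilon)$, such that the pencil
\[
\cQ_z(\zeta)=\diag(\hat s_1,\dots,\hat s_l)-\frac\zeta{\sqrt{1-|z|^2}}\,\sG
\]
has the following property. W.o.p., for all $|\zeta|\le R$:
\begin{itemize}
\item[(a)] $\cP_{22}^{-1}$, $\cP_{22}^{-1}\cP_{21}$ and $\cP_{12}\cP_{22}^{-1}$ exist and have norm at most $1/10$;
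\item[(b)] every entry of $\cS-\cP_{11}$ and of $\cQ_z-\cP_{11}$ has modulus at most $l^{-1/25}$.
\end{itemize}
In particular, $\cQ_z$ is independent of $M$, and its law depends only on $z$ and $l$.
\end{lemma}

\begin{proof}
We use two standard consequences of the Hanson--Wright inequality and polarization. If $N$ is a deterministic $d\times d$ matrix, $d\in\{l,k\}$, and $P_1,P_2$ are independent Haar unitaries, then
\begin{equation}\label{e:haar}
(P_1^*NP_2)_{ij}\prec\|N\|_2/d,\qquad(P_1^*NP_1)_{ij}-\delta_{ij}\tr N/d\prec\|N\|_2/d.
\end{equation}

\emph{Step 1: the Schur complement.} Let $\sD',\sD''$ be the two blocks of $\sD_l$. We have $\|\sD''\|\le l^{-1/2}$. By rigidity, w.o.p.\ $\|(\sD')^{-1}\|\le Cl^{1/2}$ and $\sD''\Sigma_{22}\sD''\ge c$. By \eqref{e:Omega}, w.o.p.\ $R\|\sD_l\Omega\sD_l\|=o(1)$. Hence $\cP_{22}^{-1}=\sD''\Theta\sD''$ with $\|\Theta\|\le C$. This proves (a), and it gives
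\[
\|\cS-\cP_{11}\|_2\le CR^2l\,\|\sD_l\Omega\sD_l\|_2\|\sD_l\Omega\sD_l\|\prec R^2t^{-4}l^{7/8}.
\]
Multiply $P$ and $P'$ on the right by $\diag(P_1,I)$ and $\diag(P_2,I)$, with $P_1,P_2$ independent Haar elements of $U(l)$. This preserves their law and changes $\cS-\cP_{11}$ to $P_1^*(\cS-\cP_{11})P_2$. By \eqref{e:haar}, each entry of $\cS-\cP_{11}$ is $O_\prec(R^2t^{-4}l^{-1/8})$. A net argument makes this simultaneous in $\zeta$.

\emph{Step 2: the singular values.} For $k<j\le J$, rigidity gives $s_j=\varpi_zj(1+O_\prec(1/k))$. The monotonicity and homogeneity in Lemma~\ref{l:sampler} then give $s_i=\hat s_i(1+O_\prec(1/k))$ for all $i\le k$. Thus $s_i-\hat s_i\prec l/k$ for $i\le l$.

\emph{Step 3: the overlaps.} Let $\Omega_0=\sqrt n\,U_0^*V_0$ and $\varsigma=\|\Omega_0\|_2/k$. By \eqref{e:Omega} with $K=k$, we have $\varsigma\prec t^{-2}$ and $\|\Omega_0\|\prec t^{-2}k^{7/8}$. Let $N$ consist of the first $l$ columns of $\Omega_0P'/\sqrt k$. By \eqref{e:haar} applied to $\Omega_0^*\Omega_0$, the entries of $N^*N-\varsigma^2$ are $O_\prec(t^{-4}k^{-1/8})$. Write $N=N_0|N|$ with $N_0$ an isometry. Then
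\[
\big\||N|-\varsigma\big\|\le\|N^*N-\varsigma^2\|^{1/2}\prec t^{-2}l^{-3/2}.
\]
Realize the first $l$ columns of $P$ as $g(g^*g)^{-1/2}$, where $g$ is a $k\times l$ standard complex Gaussian matrix independent of $(M,\upsilon,P')$. Then $\sG=g^*N_0$ is standard Gaussian and independent of $(M,\upsilon)$, and $\Omega_{11}=(g^*g/k)^{-1/2}\sG|N|$. Since $\|\sG\|\prec\sqrt l$ and $\|g^*g/k-I\|\prec\sqrt{l/k}$,
\begin{equation}\label{e:gauss}
\|\Omega_{11}-\varsigma\sG\|\prec t^{-2}/l.
\end{equation}

\emph{Step 4: the variance.} Take $K=l^{1/2}$, $\eta=K/n$ and $w_i=K/(s_i^2+K^2)$, so that
\[
\la\fa\fb\ra=\sum_{i,j}w_iw_j|\Omega_{ij}|^2.
\]
We have $w_i\le(\sD_K^2)_{ii}$ for all $i$, and w.o.p.\ $w_i\le Cl^{-1/2}(\sD_K^2)_{ii}$ for $i>l$. By \eqref{e:Omega}, the terms with $\max(i,j)>l$ contribute $O_\prec(t^{-4}l^{-1/2})$. The local law at $K/n$ and $l/n$ gives $\sum_{i\le l}w_i=\sqrt{1-|z|^2}+O_\prec(l^{-1/2})$. The $w_i$ are independent of $\sG$, so
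\[
\sum_{i,j\le l}w_iw_j(|\sG_{ij}|^2-1)\prec\sum_iw_i^2\prec l^{-1/2}.
\]
Together with \eqref{e:gauss}, this gives $\la\fa\fb\ra=\varsigma^2(1-|z|^2)+O_\prec(t^{-4}l^{-1/2})$. Comparing with Lemma~\ref{l:ab}, we find $\varsigma=(1-|z|^2)^{-1/2}+O_\prec(t^{-6}l^{-1/24})$.

All entries in (b) are thus $O_\prec(R^7l^{-1/24})$. This suffices, as $7\cdot10^{-4}<\frac1{24}-\frac1{25}$.
\end{proof}

To pass from matrices to eigenvalues, we pair each eigenvalue count with a resolvent bound that makes it stable.

\begin{definition}
A \emph{test} with center $w\in\sqrt n\cK$ is a list of at most $(\log n)^4$ pairs $(S,I)$, where $S\subset B_{2\log n}(w)$ is Borel and $I\subset\mathbb Z$. A matrix $X$ \emph{passes at level} $L\ge1$ if, for at least one pair in the list,
\[
\xi[X](S)\in I\qquad\text{and}\qquad s_1(\zeta/\sqrt n)\ge1/L\quad\text{for all }\zeta\in\partial S,
\]
where $s_1$ refers to $X$. For the pencil $\cQ_z$ we use the same definition, with the zeros of $\det\cQ_z(\zeta-\sqrt nz)$ and the least singular value of $\cQ_z(\zeta-\sqrt nz)$.
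\end{definition}

Passing becomes easier as $L$ grows. We use the following consequence of Hurwitz's theorem. If no member of a continuous path of holomorphic functions vanishes on $\partial S$, then all members have the same number of zeros in $S$.

\begin{lemma}\label{l:transfer}
W.o.p., the following hold for all $1\le L\le l^{1/100}$.
\begin{itemize}
\item[(a)] Consider a test with center within $R/2$ of $\sqrt nz$. If one of $M^\sharp$ and $\cQ_z$ passes at level $L$, then the other passes at level $5L$.
\item[(b)] For a test with center at distance at least $2l^{100}$ from $\sqrt nz$, the same is true of $M^\sharp$ and $M$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{l:pencil}(a), $\det\cP$ and $\det\cS$ have the same zeros in $|\zeta|\le R$. Block inversion gives
\begin{equation}\label{e:block}
\|\cS^{-1}\|\le\|\cP^{-1}\|\le2\|\cS^{-1}\|+1.
\end{equation}
For $\theta\in[0,1]$, let $\mathcal N_\theta=(1-\theta)\cS+\theta\cQ_z$. We claim that if $\|\mathcal N_\theta(\zeta)^{-1}\|\le L$ for one $\theta$, then $\|\mathcal N_{\theta'}(\zeta)^{-1}\|\le L+1$ for all $\theta'$. With \eqref{e:block} and Hurwitz's theorem, this proves (a).

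Put $K=l^{1/100}$, let $\sD$ be the upper block of $\sD_K$, and set $T_\theta=\sD\mathcal N_\theta\sD$. By Lemma~\ref{l:pencil}(b) and rigidity,
\[
\|T_\theta-\sD\cP_{11}\sD\|\le l^{-1/25}\tr\sD^2\le Cl^{-1/25}\log n=:\beta.
\]
The diagonal matrix $\Delta=I-\sD\Sigma_{11}\sD$ satisfies $0\le\Delta\le K\sD^2\le I$, so $\|\Delta\sD^{-1}\|\le\sqrt K$. By \eqref{e:Omega}, $\|\zeta\sD\Omega_{11}\sD\|\prec R^3l^{-1/800}$, which is a negative power of $l$. Hence $T_\theta+\Delta=I+o(1)$, and its inverse $\widetilde T$ has norm at most $2$. The resolvent identity gives
\[
T_\theta^{-1}=\widetilde T+\widetilde T\Delta\widetilde T+\widetilde T\,\Delta\sD^{-1}\mathcal N_\theta^{-1}\sD^{-1}\Delta\,\widetilde T,
\]
so $\|T_\theta^{-1}\|\le10KL$. Since $\|T_{\theta'}-T_\theta\|\le2\beta$ and $\beta KL=o(1)$, the matrix $T_{\theta'}$ is invertible, and
\[
\|\mathcal N_{\theta'}^{-1}-\mathcal N_\theta^{-1}\|\le K^{-1}\|T_{\theta'}^{-1}-T_\theta^{-1}\|\le C\beta KL^2=o(1).
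\]

(b) Let $\widetilde M$ be $M$ or $M^\sharp$. Suppose that $\sqrt n|w-z|\ge l^{100}$ and $\|(\widetilde M-w)^{-1}\|\le nL$. For both matrices, the columns of $U_0$ span the first $k$ left singular vectors at $z$. Writing $\Gamma_{11}$ for the upper $n\times n$ block of $\Gamma(k/n)$, we thus have
\[
U_0U_0^*\le\frac{Ck}n\Gamma_{11}^z,\qquad\big((\widetilde M-w)(\widetilde M-w)^*\big)^{-1}\le2nkL^2\,\Gamma^w_{11}.
\]
By Lemma~\ref{l:transpose}(b),
\[
\|(\widetilde M-w)^{-1}U_0\|_2^2\le Ck^2L^2n\la\Gamma^z\Gamma^w\ra\prec k^2L^2n^2l^{-200}.
\]
Since $M^\sharp-M=n^{-1}U_0(\sS^\sharp-\sS)V_0^*$ and $\|\sS^\sharp-\sS\|\le Ck$, it follows that
\[
\|(\widetilde M-w)^{-1}(M^\sharp-M)\|\prec k^2Ll^{-100}\le l^{-35}.
\]
So the resolvent at $w$ has norm at most $2nL$ along the whole segment from $M$ to $M^\sharp$. Hurwitz's theorem gives (b).
\end{proof}

Given $m$ tests, let $\cE(L)$ be the set of matrices that pass all of them at level $L$.

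\begin{lemma}\label{l:divisible}
Fix $m$ and let $\tau=10^{-7m^2-4}$. Let $M,M'$ be built from two i.i.d.\ matrices $A,A'$ whose bulks contain $\cK$. Uniformly over the tests and $1\le L\le n^\tau$,
\[
\P\big(M\in\cE(L)\big)\lap\P\big(M'\in\cE(25^mL)\big).
\]
If $m=1$, then also $\P(M'\notin\cE(25L))\lap\P(M\notin\cE(L))$.
\end{lemma}

\begin{proof}
Consider \eqref{e:par} with $\kappa=10^{-7j}$, $1\le j\le m^2$. For large $n$, the resulting $m^2$ intervals $[R/2,2l^{100}]$ are disjoint. So one of them contains none of the distances between centers, and we fix that $\kappa$. Being at distance less than $R/2$ is then an equivalence relation on the centers, and distinct classes are more than $2l^{100}$ apart. Choose a center $\sqrt nz_i$ in the $i$-th class. Let $p_i(L)$ be the probability that $\cQ_{z_i}$ passes all tests of that class at level $L$. It does not depend on the law of $A$.

Let $\cE'(L)$ refer to the tests outside the first class, and resample at $z_1$. Lemmas~\ref{l:resample} and \ref{l:transfer} and the independence of $\cQ_{z_1}$ and $M$ give
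\[
\P(M\in\cE(L))\lap p_1(5L)\,\P(M\in\cE'(5L)),\qquad p_1(L)\,\P(M\in\cE'(L))\lap\P(M\in\cE(5L)).
\]
The same holds for $M'$. All levels that occur are at most $25^mn^\tau\le l^{1/100}$. Induction on the number of classes yields
\[
\P(M\in\cE(L))\lap\prod_ip_i(5^mL)\lap\P(M'\in\cE(25^mL)).
\]
For $m=1$, the same two lemmas give $\P(M'\notin\cE(25L))\lap1-p_1(5L)\lap\P(M\notin\cE(L))$.
\end{proof}

\subsection{Removal of the Gaussian component}

\begin{lemma}\label{l:gft}
Fix $m$, $\tau\in(0,1/10)$ and $\epsilon>0$, and let $X$ be an i.i.d.\ matrix. There is an i.i.d.\ matrix $A$, real or complex according to $X$, with the following property. If $(X^1,X^2)$ is $(X,M)$ or $(M,X)$, then uniformly over $m$ tests and $n^\epsilon\le L\le n^{\tau/100}$,
\[
\P\big(X^1\in\cE(L)\big)\lap\P\big(X^2\in\cE(2L^2)\big),\qquad\P\big(X^2\notin\cE(2L^2)\big)\lap\P\big(X^1\notin\cE(L)\big).
\]
\end{lemma}

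\begin{proof}
\emph{Step 1: a smooth indicator.} Put $\eta=1/(nL^2)$ and
\[
g_w=\frac\eta2\Im\tr G^w(\eta)=\sum_j\frac1{1+L^4s_j(w)^2}.
\]
For each set $S$ in the tests, choose an $\eta/2$-net $\mathcal N_S\subset\partial S/\sqrt n$ with at most $n^2$ points. Let $p=\lceil10\log n\rceil$. Let $\psi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
\psi_S=\psi\Big(\sum_{w\in\mathcal N_S}(4g_w)^p\Big),\qquad
\phi=\prod_{\text{tests}}\Big(1-\prod_{(S,I)}\big(1-\psi_S\one\{\xi(S)\in I\}\big)\Big).
\]

If $\psi_S>0$, then $g_w\le1/4$ and hence $s_1(w)\ge L^{-2}$ on the net. So $s_1\ge1/(2L^2)$ on all of $\partial S/\sqrt n$. In particular, $\phi=0$ outside $\cE(2L^2)$. Conversely, $s_1(w)\ge1/L$ implies $g_w\le2L^{-2}\la\fa(1/n)\ra$. For $X$ and for $M$, the right side is w.o.p.\ at most $1/8$ for all $w$. Since $n^22^{-p}\le1/2$, w.o.p.\ $\phi=1$ on $\cE(L)$. It therefore suffices to prove
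\begin{equation}\label{e:goal}
\E F(X)\lap\E F(M)\lap\E F(X)\qquad\text{for }F=e^{-(\log n)^2(1-\phi)}\text{ and }F=e^{-(\log n)^2\phi}.
\end{equation}

Near any given matrix, either $\xi(S)$ is constant, or that matrix has an eigenvalue on $\partial S$ and $\psi_S$ vanishes identically. So $F$ is smooth, and the indicators may be treated as constants when we differentiate it. The derivatives of $\psi_S$ vanish unless $\sum_w(4g_w)^p\le1$. In that case $\sum_w(4g_w)^{p-j}\le2^j+n^22^{j-p}\le C$ for $j\le5$. Viewing $F$ as a function of the variables $g_w$, we conclude that
\begin{equation}\label{e:Fder}
\sum_{w_1,\dots,w_j}\Big|\frac{\partial^jF}{\partial g_{w_1}\cdots\partial g_{w_j}}\Big|\le(\log n)^CF,\qquad j\le5.
\end{equation}

\emph{Step 2: moment matching.} Define $b=O(t)$ by $1+b=(1-t)^{-3/2}$. Let $\varrho$ be independent of $\chi$, with values $0,1,2$ taken with probabilities $3b/4$, $1-b$, $b/4$. Then $\E\varrho^2=1$, $\E\varrho^3=1+b$ and $\E\varrho^4=1+3b$. Let $A$ be the i.i.d.\ matrix built from $\varrho\chi$. Put $\chi'=\sqrt{1-t}\,\varrho\chi+\sqrt t\,\chi_G$, where $\chi_G$ is an independent standard Gaussian, real or complex according to $\chi$. The mixed moments of $\chi$ and $\chi'$ agree up to order three and differ by $O(t)$ at order four.

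Let $\mu,\mu'$ be the laws of $\chi,\chi'$, and let $X^\theta$ be the i.i.d.\ matrix built from $(1-\theta)\mu+\theta\mu'$. Let $F_{\alpha\beta}(x)$ be the value of $F$ when the entry $(\alpha,\beta)$ of $X^\theta$ is replaced by $x/\sqrt n$. Then
\[
\frac{\d}{\d\theta}\E F(X^\theta)=\sum_{\alpha,\beta}\E\int F_{\alpha\beta}(x)\,(\mu'-\mu)(\d x).
\]
By Lemma~\ref{l:local}(d) and a resolvent expansion, w.o.p.\ all entries of $G^w(\eta)$ for the modified matrix are at most $L^3$, for all $w$ and all $|x|\le L$. The Ward identity gives the same bound for the entries of $\eta G^w(\eta)^2$. On this event, the derivatives of $g_w$ of order $j$ in $x$ are $O(n^{-j/2}L^{3j})$. By \eqref{e:Fder},
\[
|\nabla^jF_{\alpha\beta}(x)|\le n^{-j/2}L^{16}F_{\alpha\beta}(x),\qquad1\le j\le5,\quad|x|\le L.
\]
The case $j=1$ shows that $F_{\alpha\beta}$ varies by a factor at most $2$ on $|x|\le L$. In particular, $F_{\alpha\beta}(0)\le2F(X^\theta)$ w.o.p. We expand $F_{\alpha\beta}$ to fourth order at $0$. The exceptional events and the range $|x|>L$ contribute $O(n^{-D})$ for every $D$, so
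\[
\Big|\frac{\d}{\d\theta}\E F(X^\theta)\Big|\le CL^{16}(t+n^{-1/2})\,\E F(X^\theta)+n^{-D}.
\]
The prefactor is at most $n^{-\tau/2}$. In the complex case the matrix built from $\chi'$ has the law of $M$, and Gronwall's inequality proves \eqref{e:goal}.

\emph{Step 3: real entries.} In the real case, Step 2 compares $X$ with the matrix $X_0$ of \eqref{e:rc}. Up to constants, $\partial_{\alpha\beta}g_w$ equals $(\eta G^2)_{n+\beta,\alpha}$, and $\partial^2_{\alpha\beta}g_w$ equals $G_{n+\beta,\alpha}(\eta G^2)_{n+\beta,\alpha}$. By \eqref{e:mono}, both $G$ and $\eta G^2$ have the form $\Gamma(1/n)^{1/2}\Theta\,\Gamma(1/n)^{1/2}$ with $\|\Theta\|\le L^2$. Lemma~\ref{l:transpose}(a) and \eqref{e:Fder} give
\[
\frac1n\sum_{\alpha,\beta}\partial_{\alpha\beta}^2F(X_u)\prec L^4F(X_u).
\]
Hence $|\frac{\d}{\d u}\E F(X_u)|\le L^5\,\E F(X_u)+n^{-D}$. Since $tL^5\le n^{-\tau/2}$, integration over $[0,t]$ proves \eqref{e:goal}.
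\end{proof}

\section{Proofs of Main Results}

\begin{proof}[Proof of Theorem~\ref{t:comp}]
Apply Lemma~\ref{l:gft} to $X$, then Lemma~\ref{l:divisible}, and then Lemma~\ref{l:gft} to $X'$. For every sufficiently small fixed $\epsilon>0$, this gives
\begin{align}
\P\big(X\in\cE(n^\epsilon)\big)&\lap\P\big(X'\in\cE(n^{5\epsilon})\big)&&\text{for $2m$ tests},\label{e:pass}\\
\P\big(X'\notin\cE(n^{5\epsilon})\big)&\lap\P\big(X\notin\cE(n^\epsilon)\big)&&\text{for one test}.\label{e:fail}
\end{align}
These hold for any two i.i.d.\ matrices whose bulks contain $\cK$. All factors incurred are $1+O(1/k)$ or $1+O(n^{-\tau/2})$, so the exponent in $\lap$ depends only on $m$.

Let $N=\lceil(\log n)^3\rceil$. With $S_i$ and $T_i$ we associate the tests
\[
\big\{\big(S_i^{j\delta/N},\ \mathbb Z\cap[a_i,\infty)\big)\big\}_{j=1}^N,\qquad\big\{\big(T_i^{-j\delta/N},\ \mathbb Z\cap(-\infty,b_i]\big)\big\}_{j=1}^N.
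\]
The \emph{relaxed} version of a test is obtained by replacing each $I$ with $\mathbb Z$.

The boundaries of the $N$ sets in one test lie in level sets of a $1$-Lipschitz function, at levels $\delta/N$ apart. An eigenvalue is therefore within $\delta/(3N)$ of at most one of them. By \eqref{e:had}, a complex Ginibre matrix has w.o.p.\ at most $C(\log n)^2<N$ eigenvalues in a given disk of radius $3\log n$. So one of the boundaries is at distance at least $\delta/(3N)$ from all its eigenvalues. By Lemma~\ref{l:ginres}, a Ginibre matrix passes each relaxed test at level $n^\epsilon$ w.o.p. By \eqref{e:fail}, $X$ passes each relaxed test at level $n^{5\epsilon}$ w.o.p.

On the event on the left side of the theorem, every counting condition in the original tests holds for $X$. Its probability is thus at most $\P(X\in\cE(n^{5\epsilon}))+n^{-D}$, for any $D$. By \eqref{e:pass}, $\P(X\in\cE(n^{5\epsilon}))\lap\P(X'\in\cE(n^{25\epsilon}))$. A matrix that passes all the tests has at least $a_i$ eigenvalues in $S_i^\delta$ and at most $b_i$ in $T_i^{-\delta}$, for every $i$. This proves the theorem.
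\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\delta=(\log n)^{-2}$ and tile the plane by half-open squares of side $\delta$. For a square $Q$ with center $w$, let
\[
\mathcal A(Q,r)=\big\{\xi[X](Q)\ge1,\ \xi[X](B_r(w))\le1\big\}.
\]
We apply Theorem~\ref{t:comp} with tolerance $\delta^2$ to $X$ and a complex Ginibre matrix, in both orders. Enlarging or shrinking a square by $2\delta^2$ changes its area by a factor $1+o(1)$, and $\delta r_n^3\to0$. It follows that Lemma~\ref{l:gingap}(a), for squares of the tiling, and Lemma~\ref{l:gingap}(b) hold with $\xi[X]$ in place of $\xi_n$.

Fix $m$, rectangles $B_1,\dots,B_m$ with closures in $\mathbb D$, and $x_1,\dots,x_m\in\R$. The rectangles need not be disjoint. Put $\varrho_i=r_n+x_i/r_n^3$. Let $\mathcal Z$ be the number of $m$-tuples of distinct indices $(j_1,\dots,j_m)$ with $\lambda_{j_i}\in\sqrt nB_i$ and $d_{j_i}>\varrho_i$ for all $i$. We claim that
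\begin{equation}\label{e:moments}
\E\mathcal Z\longrightarrow\prod_{i=1}^m|B_i|e^{-x_i}.
\end{equation}

Call a tuple of squares \emph{separated} if its centers are at mutual distance at least $\log n$. Consider a separated tuple with $Q_i\subset\sqrt nB_i$ for which all the events $\mathcal A(Q_i,\varrho_i+\delta)$ occur. It contains a tuple counted by $\mathcal Z$, and different tuples of squares give different tuples of indices. There are $(1+o(1))\prod_i(n|B_i|/\delta^2)$ separated tuples. Lemma~\ref{l:gingap}(a) therefore gives the lower bound in \eqref{e:moments}.

Conversely, a tuple counted by $\mathcal Z$ is determined by the squares $Q_i\ni\lambda_{j_i}$. These squares meet $\sqrt nB_i$, the events $\mathcal A(Q_i,\varrho_i-\delta)$ occur, and the centers $w_i$ are at mutual distance at least $r_n-1$. By Lemma~\ref{l:gingap}(a), separated tuples contribute at most $\prod_i|B_i|e^{-x_i}+o(1)$.

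For a tuple that is not separated, choose a maximal separated subfamily, of size $m'<m$. Every other center is within $\log n$ of this subfamily, so there are at most $n^{m'}(\log n)^C$ such tuples. The $m'$ disks $B_{r_n-1}(w_i)$ of the subfamily are disjoint. Let $w$ be one of the other centers. The disk $B_{r_n-1}(w)$ meets at most one of these $m'$ disks. Let $w'$ be the center of the subfamily closest to $w$. Since $|w-w'|\ge r_n-1$, the disk
\[
B_{r_n/4}\Big(w+\frac{r_n}2\,\frac{w-w'}{|w-w'|}\Big)\subset B_{r_n-1}(w)
\]
meets none of them. On the events $\mathcal A(Q_i,\varrho_i-\delta)$, each of these $m'+1$ disjoint disks contains at most one eigenvalue. By Lemma~\ref{l:gingap}(b), this has probability at most $n^{-m'-1/256+o(1)}$. The tuples that are not separated thus contribute $o(1)$, and \eqref{e:moments} follows.

Let $\mathcal U$ be a finite union of sets $B\times(x,x']$, where $B$ is a rectangle with closure in $\mathbb D$ and $x'\le\infty$. Its indicator is a linear combination of indicators of sets $B\times(x,\infty]$. By \eqref{e:moments} and multilinearity, the $m$-th factorial moment of $\Pi_n(\mathcal U)$ tends to $(\int_{\mathcal U}e^{-x}\,\d^2z\,\d x)^m$ for every $m$. So $\Pi_n(\mathcal U)$ converges, together with its mean, to the corresponding Poisson variable. Kallenberg's criterion for convergence to a simple point process \cite[Chapter 4]{Kal} completes the proof.
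\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:gumbel}]
The set $\mathcal U=B\times(x+\log|B|,\infty]$ is relatively compact. The limiting intensity gives it mass $e^{-x}$ and gives its boundary mass zero. By Theorem~\ref{t:main}, $\Pi_n(\mathcal U)$ converges to a Poisson variable with mean $e^{-x}$. For large $n$, the event in the corollary is $\{\Pi_n(\mathcal U)\le k-1\}$. The last assertion follows from $r_n^4\sim4\log n$.
\end{proof}

\end{document}
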